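# The density of coalescing random walks with a heavy-tailed seed bank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotic density of ancestral lineages and the limit law of the family size in the spatial seed-bank model of Greven, den Hollander and Oomen, when the wake-up time has tail index $\gamma\in(0,1)$. Without dormancy these are theorems of Bramson and Griffeath and of Sawyer. In every dimension $d\ge2$ the density has a positive limit for $\gamma<1/2$. It decays like $1/\log t$ for $\gamma=1/2$ and like $t^{1-2\gamma}$ for $\gamma>1/2$, with constants that we identify. For $\gamma>1/2$ the constant differs from the mean-field prediction and the limit law differs from Sawyer's. In dimension one there is a second transition at $\gamma=2/3$, beyond which mono-type clusters grow like $t^{\gamma/2}$.

***MSC2020 subject classification:*** Primary: 60K35, 60J90; Secondary: 60G51, 60J80, 92D25

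## 1 Introduction

Coalescing random walks describe the ancestral lineages of the voter model and of the stepping stone model. Start one simple random walk from every site of $\mathbb Z^d$. Bramson and Griffeath [7] proved that the density of walks at time $t$ is asymptotic to a constant multiple of $t^{-1/2}$ for $d=1$, of $(\log t)/t$ for $d=2$, and of $1/t$ for $d\ge3$. Their proof rests on a theorem of Sawyer [16]: for $d\ge2$, the number of walks that have merged with the walk from the origin, divided by its mean, converges to a Gamma law with shape parameter $2$. Our aim is to find the counterparts of these two theorems when lineages can fall dormant for times of infinite mean.

Van den Berg and Kesten [2, 3] later derived the asymptotics for $d\ge3$ by justifying a mean-field rate equation, and Lukins, Tribe and Zaboronski [14] adapted their method to $d=2$. Hermon, Li, Yao and Zhang [12] extended both theorems to transient unimodular transitive graphs. In all of these settings the mean-field prediction is correct.

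Dormancy enters the genealogy through the seed-bank coalescent of Blath, González Casanova, Kurt and Wilke-Berenguer [6]. Greven, den Hollander and Oomen [10] introduced a spatial version which allows wake-up times with a tail of order $t^{-\gamma}$. They determined when two lineages coalesce almost surely, which gives a dichotomy between clustering and coexistence. The threshold $\gamma=1/2$ had appeared for a single colony in [5].

The next questions, on the growth of mono-type clusters and on the genealogy, are put forward in [10, Section 1.2]. Subsequent work treats the hierarchical mean-field limit [11] and the finite-systems scheme [9]. To our knowledge, not even the order of the density of lineages on $\mathbb Z^d$ has been determined. The results for ordinary coalescing walks do not apply, because lineages interact only during a vanishing fraction of their time.

We now define the process, which is the dual of Model 2 in [10].

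**Definition 1.1** (The spatial seed-bank coalescent). Let $j:\mathbb Z^d\to[0,\infty)$ be symmetric and summable, with support generating $\mathbb Z^d$. Let $\kappa>0$, and let $K_i,e_i>0$, $i\in\mathbb N$, satisfy $\sup_ie_i<\infty$ and $\sum_iK_ie_i<\infty$. A *lineage* is a Markov chain $Z$ on $\mathbb Z^d\times(\{A\}\cup\mathbb N)$ with the following transitions:

1. $(x,A)\to(x+y,A)$ at rate $j(y)$;
2. $(x,A)\to(x,i)$ at rate $K_ie_i$;
3. $(x,i)\to(x,A)$ at rate $e_i$.

The first coordinate is the *colony*. The states $(x,A)$ are *active* and the others are *dormant*. In the *spatial seed-bank coalescent*, one active lineage starts in each colony, lineages move independently, and each pair in the same active state merges at rate $2\kappa$.

The *density* $\rho(t)$ is the expected number of lineages in colony $0$ at time $t$. The *family size* $N_t$ is the number of initial lineages that have merged with the one from colony $0$ by time $t$, including itself.

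Suppose that we sample one active individual from each colony, and that all individuals had distinct types $t$ time units earlier. Then $N_t$ is the size of the mono-type cluster of the origin in the sample.

Throughout we assume that, for some $c>0$ and $\gamma\in(0,1)$,
$$\Pi(t):=\sum_iK_ie_ie^{-e_it}\sim c\,t^{-\gamma},\qquad t\to\infty. \tag{1.1}$$
Up to normalisation, $\Pi$ is the tail of the wake-up time. Let $q_\ell(x)$ be the transition probabilities of the random walk with rates $j$, and let $\sigma^2=\sum_x|x|^2j(x)$. We work under one of the following hypotheses.

- **(H1)** $\int_1^\infty\ell^{-(1-\gamma)/\gamma}q_\ell(0)\,d\ell<\infty$.
- **(H2)** $d=1$, $\sigma^2<\infty$ and $\gamma=2/3$.
- **(H3)** $d=1$, $\sigma^2<\infty$ and $\gamma>2/3$.

Hypothesis (H1) is the coexistence criterion of [10]. Since $q_\ell(0)\le C\ell^{-d/2}$, it holds for every $j$ if $d\ge2$ or $\gamma<2/3$. In particular, the three cases cover all kernels of finite variance.

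Let $Z,Z'$ be independent lineages started from $o:=(0,A)$, and define
$$u(t)=P(Z_t\text{ is active}),\qquad k(t)=P(Z_t=Z'_t\text{ and both are active}),\qquad g(t)=1+2\kappa\int_0^tk(r)\,dr.$$
Under (H1) we have $g(\infty)<\infty$, and $1/g(\infty)$ is the probability that two lineages started from $o$ never merge. Under (H2) we have
$$g(t)\sim\frac{2\kappa\log t}{\sqrt6\,\pi\sigma\,(c\,\Gamma(1/3))^{3/2}},$$
see Lemma 2.2. Finally we set
$$c_*=\frac{\sin\pi\gamma}{\pi c},\qquad \omega=\frac{\Gamma(1-\gamma)}{\Gamma(\gamma)\Gamma(2-2\gamma)},\qquad n(t)=\frac{\kappa c_*^2}{g(t)}\times\begin{cases}\log t,&\gamma=1/2,\\ t^{2\gamma-1}/(2\gamma-1),&\gamma>1/2.\end{cases}$$

**Theorem 1.2** (The density of lineages). *The following hold as $t\to\infty$.*

1. *If $\gamma<1/2$, then $\rho(\infty)>0$ and*
$$\rho(t)-\rho(\infty)\sim\frac{\kappa c_*^2\rho(\infty)^2}{(1-2\gamma)g(\infty)}\,t^{2\gamma-1}.$$
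2. *If $\gamma\ge1/2$ and (H1) or (H2) holds, then $\rho(t)\sim\omega^2/n(t)$.*
3. *If (H3) holds, then $\rho(t)\asymp t^{-\gamma/2}$.*

For kernels of finite variance, the order of $\rho(t)$ is therefore as follows.

| | $\gamma<\frac12$ | $\gamma=\frac12$ | $\frac12<\gamma<\frac23$ | $\gamma=\frac23$ | $\frac23<\gamma<1$ |
|---|---|---|---|---|---|
| $d\ge2$ | $1$ | $1/\log t$ | $t^{1-2\gamma}$ | $t^{-1/3}$ | $t^{1-2\gamma}$ |
| $d=1$ | $1$ | $1/\log t$ | $t^{1-2\gamma}$ | $t^{-1/3}\log t$ | $t^{-\gamma/2}$ |

Our second result concerns the growth of clusters.

**Theorem 1.3** (The family size).

1. *If $\gamma<1/2$, then $\sup_tE[N_t]<\infty$.*
2. *If $\gamma\ge1/2$ and (H1) or (H2) holds, then $N_t/n(t)$ converges in distribution to a random variable $Y>0$ with $E[Y]=2$ and $E[1/Y]=\omega^2$. For $\gamma=1/2$, $Y$ has density $ye^{-y}$. For $\gamma>1/2$, its law is determined by*
$$\int_0^\theta E[e^{-xY}]\,dx=\theta-(2\gamma-1)\int_0^1f_\theta(t)^2\,dt,\qquad\theta>0, \tag{1.2}$$
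*where $f_\theta$ is the unique nonnegative continuous solution on $(0,\infty)$ of*
$$f(t)=\theta t^{\gamma-1}-(2\gamma-1)\int_0^t(t-r)^{\gamma-1}f(r)^2\,dr. \tag{1.3}$$
3. *If (H3) holds, then $N_t/t^{\gamma/2}$ and its reciprocal are bounded in $L^1$ for $t\ge1$.*

Equations of the type (1.3) arise for critical branching systems with infinite mean lifetimes, see Kaj and Sagitov [13]. We make two remarks on these results.

**Remark 1.4** (Failure of the mean-field prediction). If one assumes that a fraction $u(t)$ of the surviving lineages is active, one obtains the rate equation $\rho'=-\kappa u^2\rho^2/g$, which predicts $\rho(t)\sim1/n(t)$. This is correct for $\gamma=1/2$, where $\omega=1$. For $\gamma>1/2$, strict log-convexity of $\Gamma$ gives $\Gamma(1-\gamma)\Gamma(1)>\Gamma(\gamma)\Gamma(2-2\gamma)$, so that $\omega>1$. The prediction is then wrong in every dimension, by a factor $\omega^2$ which tends to $4$ as $\gamma\uparrow1$. Also $E[Y]E[1/Y]=2\omega^2>2$, so $Y$ does not have Sawyer's law. The reason is that the assumption overcounts active lineages: those which have been dormant for a long time are more likely to have survived.

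**Remark 1.5** (Scope). Under (H3) we obtain the order of $\rho(t)$ and of $N_t$, but we do not prove that the rescaled quantities converge. We do not treat $\gamma\ge1$, or one-dimensional kernels of infinite variance for which (H1) fails.

### 1.1 Proof idea and structure of the paper

In Section 2 we write a lineage as a random walk time-changed by an independent subordinator. This gives all the one- and two-lineage estimates that we need.

In Section 3 we study the density $a$ of active lineages and the density $b$ of active pairs in the same colony. They are linked to $\rho$ by exact Volterra equations. Proposition 3.4 closes these equations by comparing $a^2$ with a local average of $g\,b$. Its ingredients go back to Arratia [1] and to van den Berg and Kesten [2, 3]: negative correlation, a restart at an earlier time, and a variance estimate. For $\gamma\le1/2$ the memory in the Volterra equations is negligible, and Section 4 concludes directly.

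For $\gamma>1/2$ the memory survives in the scaling limit. In Section 5 we prove an a priori bound and pass to the limit. The limit has infinite initial mass, and we identify it as the self-similar function $\omega t^{-\gamma}$ by a uniqueness argument. Our estimates are uniform under thinning of the initial lineages, which also yields the law of the family size.

We write $f*h(t)=\int_0^tf(t-r)h(r)\,dr$ and $W(t)=\int_0^tu(r)^2\,dr$. Constants $C$ may change from line to line. They never depend on the thinning parameter $\lambda$ introduced in Section 3.

## 2 The motion of lineages

In this section we estimate activity, return and collision probabilities. Let $L_t$ be the time that $Z$ spends in active states up to time $t$, when $Z_0=o$. The right-continuous inverse $S$ of $L$ is a compound Poisson subordinator with unit drift whose Lévy measure has tail $\Pi$. The colony of $Z_t$ is $X(L_t)$, where $X$ is a random walk with rates $j$, independent of $S$. This is the description of dormancy given for on/off Brownian motion by Buckland and Jacobi [8, Lemma 2.4], here with heavy-tailed jumps.

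By (1.1), the Laplace exponent of $S$ satisfies
$$\Phi(\mu)=\mu+\mu\int_0^\infty e^{-\mu t}\Pi(t)\,dt\sim c\,\Gamma(1-\gamma)\mu^\gamma,\qquad\mu\downarrow0.$$
The substitution $t=S_\ell$ gives, for bounded measurable $F$,
$$\int_0^\infty e^{-\mu t}E[F(L_t);Z_t\text{ is active}]\,dt=\int_0^\infty e^{-\ell\Phi(\mu)}F(\ell)\,d\ell. \tag{2.1}$$

The generator $Q$ of $Z$ is bounded, and $Z$ is reversible for the measure $m(x,A)=1$, $m(x,i)=K_i$. Its second coordinate is also a reversible chain. We use repeatedly that the return probabilities of a reversible chain, with or without killing, are completely monotone by the spectral theorem.

**Lemma 2.1** (Activity and return probabilities). *The function $u$ is completely monotone, and*
$$u(t)\sim c_*t^{\gamma-1},\qquad|u'(t)|\le Cu(t)/t,\qquad u+u*\Pi=1.$$
*For $s\ge1$ we have $\sup_zP_z(Z_s\text{ is active})\le Cs^{\gamma-1}$ and*
$$\delta(s):=\sup_zP_z(Z_s=o)\le\frac Cs\int_0^\infty e^{-\ell\Phi(1/s)}q_\ell(0)\,d\ell\le Cs^{\gamma/2-1}. \tag{2.2}$$

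*Proof.* The function $u$ is a return probability of the second coordinate, and by (2.1) its Laplace transform is $1/\Phi$. This gives $u+u*\Pi=1$. Karamata's Tauberian theorem and the monotone density theorem [4, Section 1.7] give the asymptotics. Convexity gives $-u'(t)\le2(u(t/2)-u(t))/t\le Cu(t)/t$.

Let $v(r)=P_o(Z_r=o)$, which is nonincreasing. Since $j$ is symmetric we have $q_\ell(x)\le q_\ell(0)$, and so $P_{(x,A)}(Z_r=o)\le v(r)$. From a dormant state we obtain
$$P_{(x,i)}(Z_s=o)\le\int_0^se_ie^{-e_ir}v(s-r)\,dr\le v(s/2)+\frac1s\int_0^sv\le\frac3s\int_0^sv,$$
because $e_ie^{-e_ir}\le1/s$ for $r\ge s/2$. Now bound $\int_0^sv$ by $e\int_0^\infty e^{-r/s}v(r)\,dr$, and apply (2.1) and $q_\ell(0)\le C\ell^{-1/2}$. This proves (2.2). The same computation with $u$ in place of $v$ bounds the probability of being active. ∎

**Lemma 2.2** (Collisions).

1. *Under (H1), $g(\infty)<\infty$ and $t^\gamma\delta(t)\to0$.*
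2. *If $d=1$ and $\sigma^2<\infty$, then $k(t)\sim k_\gamma t^{3\gamma/2-2}$ for some $k_\gamma\in(0,\infty)$. Moreover $k_{2/3}=(\sqrt6\,\pi\sigma)^{-1}(c\,\Gamma(1/3))^{-3/2}$.*

*Consequently $t^\gamma\delta(t)\le Cg(t)$ for $t\ge1$ in all three cases. Under (H1) or (H2), $g$ is slowly varying and $t^\gamma\delta(t)=o(g(t))$. Under (H3), $g(t)\asymp t^{3\gamma/2-1}$.*

*Proof.* Let $p=(1-\gamma)/\gamma$, and choose $c_0>0$ with $\Phi(1/t)\ge c_0t^{-\gamma}$ for $t\ge1$. By (2.2),
$$t^\gamma\delta(t)\le Ct^{\gamma-1}+C\int_1^\infty(\ell t^{-\gamma})^pe^{-c_0\ell t^{-\gamma}}\,\ell^{-p}q_\ell(0)\,d\ell.$$
Under (H1) the right-hand side tends to $0$ by dominated convergence. It is also integrable against $dt/t$ on $[1,\infty)$, by Tonelli's theorem. Since $k(t)\le u(t)\delta(t)\le Ct^{\gamma}\delta(t)/t$, the first part follows.

For the second part, let $\Psi(\xi)=\sum_xj(x)(1-\cos\xi x)$. Then $\Psi(\xi)\sim\sigma^2\xi^2/2$ at $0$, and $\Psi(\xi)\ge\xi^2/C$ on $[-\pi,\pi]$. Put $v_y(t)=E[e^{-yL_t};Z_t\text{ is active}]$. By Parseval's identity,
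$$k(t)=\frac1{2\pi}\int_{-\pi}^\pi v_{\Psi(\xi)}(t)^2\,d\xi.$$
The function $v_y$ is a return probability with killing, so it is nonincreasing. Its Laplace transform is $1/(\Phi+y)$, and hence $v_y(t)\le e/(t\Phi(1/t)+ty)$.

Let $c_1=c\,\Gamma(1-\gamma)$, and let $V_y$ be the continuous (Mittag-Leffler) function on $(0,\infty)$ with Laplace transform $1/(c_1\mu^\gamma+y)$. The continuity theorem for Laplace transforms and monotonicity give $t^{1-\gamma}v_{yt^{-\gamma}}(t)\to V_y(1)$, locally uniformly in $y\ge0$. Rescaling $\xi$ by $t^{-\gamma/2}$, dominated convergence gives the claim with
$$k_\gamma=\frac1{\sqrt2\,\pi\sigma}\int_0^\infty V_y(1)^2y^{-1/2}\,dy.$$
For $\gamma=2/3$, the scaling $V_1(r)=r^{\gamma-1}V_{r^\gamma}(1)$ and Plancherel's theorem give
$$\frac32\int_0^\infty V_y(1)^2y^{-1/2}\,dy=\int_0^\infty V_1(r)^2\,dr=\frac{3}{2\pi c_1^{3/2}}\int_0^\infty\frac{x^{1/2}\,dx}{x^2+x+1}=\frac{\sqrt3}{2c_1^{3/2}}.$$
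This is the stated value of $k_{2/3}$. The remaining assertions follow from the two parts and (2.2). ∎

## 3 Correlation functions of the coalescent

In this section we construct the coalescent and prove the inequality on which both theorems rest.

For a finite set $\Lambda$ of starting colonies the coalescent is a Markov chain with bounded rates. Let each lineage carry the set of starting colonies that have merged into it. Keeping only the lineages that carry a point of $\Lambda'\subset\Lambda$ gives the coalescent started from $\Lambda'$. Kolmogorov's extension theorem therefore defines a translation invariant process started from $\mathbb Z^d$. Its occupation numbers are the increasing limits of those of the finite systems.

**Lemma 3.1** (Mean family size). *For $t\ge1$ we have $E[N_t]\le CW(2t)/g(t)$.*

*Proof.* Run independent lineages from $o$ and from $(x,A)$, and let $\tau_x$ be the first time at which they are in the same active state. By the strong Markov property, $P(\tau_x\le t)\int_0^tk$ is at most the expected time in $[0,2t]$ that they spend in the same active state. These expected times sum over $x$ to $W(2t)$. Finally, $E[N_t]\le\sum_xP(\tau_x\le t)$, and $g(t)\le C\int_0^tk$ for $t\ge1$. ∎

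For $\lambda\in(0,1]$, mark each starting colony independently with probability $\lambda$, and keep the lineages that carry a mark. We call this the *$\lambda$-system* and denote its density by $\rho^\lambda$. The systems can be coupled so that they increase with $\lambda$. Let each starting colony whose lineage is kept send the reciprocal of its family size to the current colony of that lineage. By translation invariance the expected masses sent and received are equal, so that
$$\rho^\lambda(t)=E\left[\frac{1-(1-\lambda)^{N_t}}{N_t}\right]. \tag{3.1}$$
From now on we work with the $\lambda$-system, and we drop the superscript when there is no ambiguity.

For $p\ge1$, let $h_p(t;z_1,\dots,z_p)$ be the expected number of ordered $p$-tuples of distinct lineages in the states $z_1,\dots,z_p$ at time $t$, divided by $m(z_1)\cdots m(z_p)$. We set
$$a(t)=h_1(t;o),\qquad b(t)=h_2(t;o,o).$$

We recall Reimer's inequality [15]. For events $B,B'$ in a finite product of finite probability spaces, let $B\,\square\,B'$ be the set of configurations in which $B$ and $B'$ can be verified on disjoint sets of coordinates. Then $P(B\,\square\,B')\le P(B)P(B')$. Van den Berg and Kesten [3] applied this to coalescing walks after enlarging the state space, and we do the same.

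**Lemma 3.2** (Negative correlation). *For all $p\ge2$, all $t\ge0$ and all states $z_1,\dots,z_p$,*
$$h_p(t;z_1,\dots,z_p)\le h_{p-1}(t;z_1,\dots,z_{p-1})\,h_1(t;z_p).$$

*Proof.* By monotone convergence it suffices to start from the marked colonies of a finite set $\Lambda$. Fix a large integer $M$. Split each active state into $M$ cells and each dormant state into $M^2$ cells. To each cell and each integer time attach an independent destination: first a state chosen with the transition matrix $\mathrm{Id}+Q/(2\kappa M)$, and then a uniform cell of that state. Place a particle in the first cell of $(x,A)$ for each marked $x\in\Lambda$. Let particles follow the destinations, and identify particles in the same cell.

There are at most $|\Lambda|$ particles. The transition matrix of the occupation numbers of the states is therefore $\mathrm{Id}+\mathcal G/(2\kappa M)+O(M^{-2})$ in operator norm, where $\mathcal G$ is the generator of the coalescent. So the occupation numbers after $\lfloor2\kappa Mt\rfloor$ steps converge in law to those of the coalescent at time $t$. They are bounded, so their moments converge too.

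Let $B_1,\dots,B_p$ be the events that $p$ given distinct cells are occupied at this step. Each event is verified by one mark and the destinations along one path. Paths that end in different cells never meet, so
$$B_1\cap\dots\cap B_p\subset(B_1\cap\dots\cap B_{p-1})\,\square\,B_p.$$
Reimer's inequality gives $P(B_1\cap\dots\cap B_p)\le P(B_1\cap\dots\cap B_{p-1})P(B_p)$. To apply it as stated, first allow only paths within a finite set of cells, and then let this set increase. Now sum over distinct cells of $z_1,\dots,z_p$ and let $M\to\infty$. ∎

Comparison with independent lineages and reversibility give $h_1(t;z)\le P_z(Z_t\text{ is active})\le1$. Hence all $h_p$ are bounded by $1$. Let $\mathbb A$ be the set of active states. In an active state, $\eta$ lineages become $\eta-1$ at rate $\kappa\eta(\eta-1)$. Using reversibility, Kolmogorov's equations therefore read
$$\partial_th_1(z)=Qh_1(z)-\kappa1_{\mathbb A}(z)h_2(z,z), \tag{3.2}$$
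$$\begin{aligned}\partial_th_2(z,z')={}&Q^{(2)}h_2(z,z')-2\kappa1_{\{z=z'\in\mathbb A\}}h_2(z,z)\\&-\kappa1_{\mathbb A}(z)h_3(z,z,z')-\kappa1_{\mathbb A}(z')h_3(z',z',z),\end{aligned} \tag{3.3}$$
where $Q^{(2)}$ is the generator of $(Z,Z')$. These equations hold for finite systems, and their integrated forms pass to the infinite system by bounded convergence. There, $h_2(t;z,z)=b(t)$ for all $z\in\mathbb A$.

**Lemma 3.3** (Volterra equations). *We have $\rho=a+\Pi*a$, $\rho'=-\kappa b$ and*
$$a(t)=\lambda u(t)-\kappa\,u*b(t)=u(t)\rho(t)-\kappa\int_0^t\big(u(t-r)-u(t)\big)b(r)\,dr. \tag{3.4}$$
*Consequently, with $I(t):=\int_0^ta$ and for $t\ge1$ in the last inequality,*
$$b\le a^2\le u^2\rho^2,\qquad\frac1{\rho(t)}\le\frac1\lambda+\kappa W(t),\qquad\rho(t)\le Ct^{-\gamma}I(t). \tag{3.5}$$

*Proof.* At a dormant state, (3.2) gives $h_1(t;(x,i))=\int_0^te_ie^{-e_i(t-r)}a(r)\,dr$. Summing against $K_i$ gives $\rho=a+\Pi*a$. Duhamel's formula for (3.2) gives $a=\lambda u-\kappa u*b$. Since $u+u*\Pi=1$, we obtain $\rho(t)=\lambda-\kappa\int_0^tb$, and then the second form of (3.4).

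As $u$ is nonincreasing, (3.4) gives $a\le u\rho$, while $b\le a^2$ by Lemma 3.2. Hence $(1/\rho)'\le\kappa u^2$. Finally, $t\rho(t)\le\int_0^t\rho\le(1+\int_0^t\Pi)I(t)\le Ct^{1-\gamma}I(t)$. ∎

We can now give the main result of this section.

**Proposition 3.4** (Closure inequality). *For $1\le s\le t$ define*
$$\mathcal E(t,s)=a(t)^2-b(t)-2\kappa\int_0^sk(r)b(t-r)\,dr.$$
*Then*
$$-Cs^{\gamma-1}\rho(t-s)\int_0^su(r)b(t-r)\,dr\ \le\ \mathcal E(t,s)\ \le\ Cs^{\gamma-1}\rho(t-s)\,\delta(s). \tag{3.6}$$

*Proof.* Define
$$D_t(z,z')=h_1(t;z)h_1(t;z')-h_2(t;z,z'),\qquad H_t(z,z')=1_{\mathbb A}(z)\big(b(t)h_1(t;z')-h_3(t;z,z,z')\big).$$
Both are nonnegative by Lemma 3.2. By (3.2) and (3.3),
$$\partial_tD_t(z,z')=Q^{(2)}D_t(z,z')+2\kappa b(t)1_{\{z=z'\in\mathbb A\}}-\kappa H_t(z,z')-\kappa H_t(z',z).$$
Duhamel's formula on $[t-s,t]$, evaluated at $(o,o)$, gives
$$\mathcal E(t,s)=E[D_{t-s}(Z_s,Z'_s)]-2\kappa\int_0^sE[H_{t-r}(Z_r,Z'_r)]\,dr. \tag{3.7}$$
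It remains to bound the two nonnegative terms from above.

Put $p(z)=P_z(Z_s=o)$, so that $m(z)p(z)=P_o(Z_s=z)$, and let
$$\bar a=E[h_1(t-s;Z_s)]=\sum_zm(z)h_1(t-s;z)p(z).$$
The factor $m\,h_1$ does not depend on the colony. Summing $p$ over the colonies gives a probability of being active at time $s$. Hence $\bar a\le Cs^{\gamma-1}\rho(t-s)$ by Lemma 2.1.

By (3.2) we have $E[h_1(t-r;Z'_r)]\le\bar a$ for $r\le s$. Dropping the term $h_3$ and using independence, we get $E[H_{t-r}(Z_r,Z'_r)]\le u(r)b(t-r)\bar a$. This proves the lower bound.

For the upper bound, let $V$ be the sum of $p(z)$ over the states $z$ of all lineages at time $t-s$. Then $E[V]=\bar a$, and separating the diagonal terms gives
$$\bar a^2\le E[V^2]=E[h_2(t-s;Z_s,Z'_s)]+\sum_zm(z)h_1(t-s;z)p(z)^2.$$
The last sum is at most $\delta(s)\bar a$. Thus $E[D_{t-s}(Z_s,Z'_s)]\le\delta(s)\bar a$. ∎

Take $s=T/2$ and integrate the upper bound in (3.6) over $t\in[T,2T]$. Since $\rho'=-\kappa b$, we obtain for $T\ge2$
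$$\int_T^{2T}a^2\le Cg(T)\big(\rho(T/2)-\rho(2T)\big)+CT^\gamma\delta(T/2)\rho(T/2). \tag{3.8}$$

## 4 The rate equation for $\gamma\le1/2$

In this section $\gamma\le1/2$, so (H1) holds. We show that the rate equation of Remark 1.4 is asymptotically correct.

**Proposition 4.1.** *As $T\to\infty$, uniformly in $\lambda\in[T^{-\gamma/8},1]$,*
$$\frac1{\rho(2T)}-\frac1{\rho(T)}=\Big(\frac\kappa{g(\infty)}+o(1)\Big)\big(W(2T)-W(T)\big). \tag{4.1}$$

*Proof.* We first claim that $\eta(t):=tu(t)^2\rho^1(t)\to0$. This is clear for $\gamma<1/2$. For $\gamma=1/2$ and $\lambda=1$, the right-hand side of (3.8) tends to $0$, by Lemma 2.2 and because $\rho$ converges. The Cauchy–Schwarz inequality then gives $I(2T)-I(T)=o(T^{1/2})$, so $I(T)=o(T^{1/2})$. By (3.5), $\rho^1(T)\to0$, which proves the claim.

For every $\lambda$ we have $-\rho'(t)/\rho(t)\le\kappa u(t)^2\rho(t)\le\kappa\eta(t)/t$. Hence, uniformly in $\lambda$, we have $\rho(t/2)/\rho(2t)\to1$, and $\rho(r)\le C(t/r)^{1/4}\rho(t)$ for $0<r\le t$.

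We next consider the integral in (3.4), which we split at $r=t/2$. For $r\le t/2$ we have $u(t-r)-u(t)\le Cu(t)r/t$. Using $b\le u^2\rho^2$ and $\int_0^tu\le Ctu(t)$, we obtain
$$0\le u(t)\rho(t)-a(t)\le Cu(t)\rho(t)\Big(\frac1t\int_0^{t/2}\eta(r)(t/r)^{1/4}\,dr+\eta(t)\Big).$$
So $a(t)\sim u(t)\rho(t)$, uniformly in $\lambda$. Setting $J=\rho(T)^2(W(2T)-W(T))$, we conclude that
$$\int_T^{2T}a^2=(1+o(1))J,\qquad J\asymp T^{2\gamma-1}\rho(T)^2,\qquad\sup_{[T/2,2T]}b\le CJ/T.$$

Now take $s=T^{1-\gamma/8}$ and integrate (3.6) over $[T,2T]$. As $k$ is integrable,
$$\int_T^{2T}\mathcal E(t,s)\,dt=\int_T^{2T}a^2-g(s)\int_T^{2T}b+O(Js/T).$$
The lower bound in (3.6) contributes $O(s^{2\gamma-1}\rho(T)J)=O(\eta(s)J)$. By (2.2), the upper bound contributes
$$O\big(Ts^{3\gamma/2-2}\rho(T)\big)=O\big(T^{-\gamma/4}J/\rho(T)\big).$$
This is $o(J)$, because $1/\rho(T)\le T^{\gamma/8}+C\log T$ by (3.5). Therefore
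$$\rho(T)-\rho(2T)=\kappa\int_T^{2T}b=\big(\kappa/g(\infty)+o(1)\big)J.$$
Dividing by $\rho(T)\rho(2T)$ gives (4.1). ∎

**Corollary 4.2.** *Let $\gamma=1/2$. If $\lambda_t\in(0,1]$ and $\lambda_tn(t)\to\theta\in(0,\infty]$, then $n(t)\rho^{\lambda_t}(t)\to1/(1+1/\theta)$.*

*Proof.* For large $t$ we have $\lambda_t\ge(\log t)^{-2}$. So (4.1) applies with $\lambda=\lambda_t$ to all $T\ge(\log t)^{32}$. Sum it over those $T=t/2,t/4,\dots$ which satisfy this bound. For the smallest such $T$, (3.5) gives $0\le1/\rho(T)-1/\lambda_t\le\kappa W(T)=O(\log\log t)$. Since $W(t)\sim c_*^2\log t$, we obtain $1/\rho^{\lambda_t}(t)=1/\lambda_t+(1+o(1))n(t)$. ∎

## 5 The scaling limit for $\gamma>1/2$ and proofs of the main results

We now assume that $\gamma>1/2$, and we write $\alpha=2\gamma-1$ and $c_\gamma=cc_*=\sin(\pi\gamma)/\pi$. We begin with a bound that holds under each of (H1), (H2) and (H3).

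**Lemma 5.1** (A priori bound). *For all $t>0$ we have $\rho(t)\le Cg(t)t^{-\alpha}$ and $a(t)\le Cg(t)t^{-\gamma}$.*

*Proof.* By (3.8), Lemma 2.2 and (3.5), for $T\ge2$,
$$\int_T^{2T}a^2\le Cg(T)\rho(T/2)\le Cg(T)T^{-\gamma}I(T).$$
The Cauchy–Schwarz inequality gives $I(2T)\le I(T)+C\sqrt{T^{1-\gamma}g(T)I(T)}$, and hence
$$\sqrt{I(2T)}\le\sqrt{I(T)}+C\sqrt{T^{1-\gamma}g(T)}.$$
Summing over dyadic scales, and using that $g$ is nondecreasing, gives $I(T)\le CT^{1-\gamma}g(T)$. Both claims now follow from (3.5) for $t\ge2$. They are trivial for $t\le2$. ∎

For the next two results we assume (H1) or (H2). We let $\lambda=\lambda_T$ depend on $T$, with $\lambda_Tn(T)\to\theta\in(0,\infty]$, and we define
$$\rho_T(t)=n(T)\rho(Tt),\quad a_T(t)=\frac{n(T)a(Tt)}{c_*T^{\gamma-1}},\quad b_T(t)=\frac{\kappa Tn(T)}\alpha b(Tt),\quad u_T(t)=\frac{u(Tt)}{c_*T^{\gamma-1}}.$$
Then $\rho_T'=-\alpha b_T$. Also $u_T(t)\to t^{\gamma-1}$, with $u_T(t)\le Ct^{\gamma-1}$ and $|u_T'(t)|\le Ct^{\gamma-2}$. Lemma 5.1 gives
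$$\rho_T(t)\le Ct^{-\alpha}\frac{g(Tt)}{g(T)},\qquad a_T(t)\le Ct^{-\gamma}\frac{g(Tt)}{g(T)}. \tag{5.1}$$
The ratio $g(Tt)/g(T)$ is at most $1$ for $t\le1$, and tends to $1$ locally uniformly on $(0,\infty)$.

**Lemma 5.2** (Subsequential limits). *Every sequence $T\to\infty$ has a subsequence along which $a_T\to f$ in $L^2_{\rm loc}(0,\infty)$ and $\rho_T\to R$ pointwise. Here $0\le f(t)\le Ct^{-\gamma}$, with $C$ independent of $\theta$, and*
$$R(t)=\alpha\int_t^\infty f(r)^2\,dr=c_\gamma\int_0^t(t-r)^{-\gamma}f(r)\,dr, \tag{5.2}$$
*the second equality holding for almost every $t$. If $\theta<\infty$, then $R(0+)=\theta$.*

*Proof.* By (5.1) and Helly's theorem we may assume that $\rho_T$ converges to a nonincreasing function $R$ at its continuity points. Then $b_T(t)\,dt$ converges vaguely on $(0,\infty)$ to $\beta:=-dR/\alpha$, and $R(\infty)=0$.

We first show compactness of $a_T$. Integrating by parts in (3.4) gives, for $t>\varepsilon$,
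$$a_T(t)=\int_0^\varepsilon u_T'(t-r)\rho_T(r)\,dr+u_T(t-\varepsilon)\rho_T(\varepsilon)-\alpha\int_\varepsilon^tu_T(t-r)b_T(r)\,dr.$$
Fix a compact interval $K\subset(0,\infty)$, and let $\varepsilon<\frac12\min K$. On $K$ the first term is $O(\varepsilon^{1-\alpha})$ uniformly in $T$, and the second is bounded and equicontinuous. The third is a convolution of kernels that converge in $L^1_{\rm loc}[0,\infty)$ with measures of bounded mass. It is precompact in $L^1(K)$ by the Kolmogorov–Riesz criterion. As $\varepsilon$ is arbitrary, $(a_T)$ is precompact in $L^1(K)$. By (5.1), a subsequence converges in $L^2_{\rm loc}(0,\infty)$ and in $L^1_{\rm loc}[0,\infty)$ to a function $f\le Ct^{-\gamma}$.

We next identify $\beta$. Let $\chi\ge0$ be continuous with compact support in $(0,\infty)$, and let $\varepsilon<\frac12\min\operatorname{supp}\chi$. Define a measure $\nu_T$ on $[0,\varepsilon]$ by
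$$\int F\,d\nu_T=\frac1{g(T)}\Big(F(0)+2\kappa\int_0^{\varepsilon T}F(r/T)k(r)\,dr\Big).$$
For $0<\varepsilon'\le\varepsilon$ we have $\nu_T([0,\varepsilon'])=g(\varepsilon'T)/g(T)\to1$. So $\nu_T$ converges weakly to the unit mass at $0$. Apply (3.6) at time $Tt$ with $s=\varepsilon T$, and multiply by $\kappa Tn(T)/(\alpha g(T))$. This gives
$$\begin{aligned}-C\varepsilon^{\gamma-1}\rho_T(t-\varepsilon)\int_0^\varepsilon u_T(r)b_T(t-r)\,dr&\le a_T(t)^2-\int b_T(t-r)\,\nu_T(dr)\\&\le C\varepsilon^{\gamma-1}\rho_T(t-\varepsilon)\frac{T^\gamma\delta(\varepsilon T)}{g(T)}.\end{aligned}$$
Integrate against $\chi$ and let $T\to\infty$. The upper bound vanishes by Lemma 2.2. Since $\int_0^\varepsilon u_T\le C\varepsilon^\gamma$, we obtain
$$-C_\chi\varepsilon^{2\gamma-1}\le\int\chi f^2-\int\chi\,d\beta\le0,$$
where $C_\chi$ does not depend on $\varepsilon$. Letting $\varepsilon\downarrow0$ gives $\beta=f^2\,dt$. This proves the first equality in (5.2). In particular $R$ is continuous, so $\rho_T\to R$ everywhere.

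The identity $\rho=a+\Pi*a$ rescales to $\rho_T=c_*T^{\gamma-1}a_T+\Pi_T*a_T$, where $\Pi_T(t)=c_*T^\gamma\Pi(Tt)$. Both $\Pi_T\to c_\gamma t^{-\gamma}$ and $a_T\to f$ hold in $L^1_{\rm loc}[0,\infty)$. This gives the second equality in (5.2).

Finally, (3.1) gives $0\le\lambda-\rho^\lambda(t)\le\lambda^2E[N_t]/2$. If $\theta<\infty$, Lemma 3.1 then yields $0\le\theta-R(t)\le C\theta^2t^\alpha$. ∎

**Proposition 5.3** (Identification of the limit). *For $\theta<\infty$, equation (1.3) has a unique nonnegative continuous solution $f_\theta$, and every limit $f$ in Lemma 5.2 equals $f_\theta$. As $\theta\uparrow\infty$ we have $f_\theta(t)\uparrow\omega t^{-\gamma}$. For $\theta=\infty$, every limit equals $\omega t^{-\gamma}$.*

*Proof.* Let $\theta<\infty$, so that $R(t)=\theta-\alpha\int_0^tf^2$. The convolution of $t^{\gamma-1}$ with $c_\gamma t^{-\gamma}$ equals $1$. Hence (5.2) gives $\int_0^tf=\int_0^t(t-r)^{\gamma-1}R(r)\,dr$, and differentiating yields (1.3) almost everywhere. It follows that $f\le\theta t^{\gamma-1}$. The right-hand side of (1.3) is then a continuous version of $f$.

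If $f$ and $\tilde f$ are nonnegative solutions, then $\Delta(t)=t^{1-\gamma}|f(t)-\tilde f(t)|$ is bounded by $\theta$ and satisfies
$$\Delta(t)\le2\alpha\theta\,t^\alpha\int_0^1(1-y)^{\gamma-1}y^{2\gamma-2}\Delta(ty)\,dy.$$
On any interval $(0,t_0]$, the operator on the right is a strict contraction for the norm $\sup_te^{-\mu t}|\Delta(t)|$ when $\mu$ is large. So $\Delta=0$.

Since $a$ increases with $\lambda$, the function $f_\theta$ increases with $\theta$. It is bounded by $Ct^{-\gamma}$, so it has a finite limit $\psi$, which is not identically zero. By uniqueness, $x^\gamma f_\theta(xt)=f_{\theta x^\alpha}(t)$ for $x>0$. Hence $\psi(t)=\psi(1)t^{-\gamma}$. By monotone convergence $\psi$ satisfies the second equality in (5.2), that is,
$$\psi(1)^2=c_\gamma\mathrm B(1-\gamma,1-\gamma)\,\psi(1),$$
where $\mathrm B$ is the Beta function. Thus $\psi(1)=c_\gamma\mathrm B(1-\gamma,1-\gamma)=\omega$.

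Now let $f$ be a limit for $\theta=\infty$. Monotonicity in $\lambda$ gives $f\ge f_{\theta'}$ for every finite $\theta'$. So $w=f-\psi$ satisfies $0\le w\le Ct^{-\gamma}$. Subtracting (5.2) for $\psi$ from (5.2) for $f$ gives
$$c_\gamma\int_0^t(t-r)^{-\gamma}w(r)\,dr=\alpha\int_t^\infty(f+\psi)w\ \ge\ 2\alpha\omega\int_t^\infty r^{-\gamma}w(r)\,dr. \tag{5.3}$$
For an increasing, absolutely continuous function $\varphi$, define
$$\mathcal J\varphi(r)=c_\gamma\int_r^\infty\varphi'(t)(t-r)^{-\gamma}\,dt=\gamma c_\gamma\int_0^\infty\big(\varphi(r+y)-\varphi(r)\big)y^{-1-\gamma}\,dy.$$
If $\varphi(t)=t^\nu$ with $0<\nu<\gamma$, then $\mathcal J\varphi(r)=c_\gamma\nu\,\mathrm B(1-\gamma,\gamma-\nu)\,r^{-\gamma}\varphi(r)$. The coefficient is continuous in $\nu$ and equals $\alpha\omega$ at $\nu=\alpha$. Choose $0<\nu_1<\alpha<\nu_2<\gamma$ for which both coefficients are at most $\frac32\alpha\omega$, and take $\varphi(t)=\min(t^{\nu_1},t^{\nu_2})$.

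At each point $r$, one of the two powers touches $\varphi$ from above. The second formula for $\mathcal J$ therefore gives $\mathcal J\varphi(r)\le\frac32\alpha\omega\,r^{-\gamma}\varphi(r)$. Multiply (5.3) by $\varphi'(t)$ and integrate. By Tonelli's theorem,
$$2\alpha\omega\int_0^\infty r^{-\gamma}\varphi w\,dr\le\int_0^\infty w\,\mathcal J\varphi\,dr\le\tfrac32\alpha\omega\int_0^\infty r^{-\gamma}\varphi w\,dr.$$
The integral is finite, because $w\le Cr^{-\gamma}$ and $\nu_1<2\gamma-1<\nu_2$. Hence $w=0$ almost everywhere. ∎

We can now prove the main results.

*Proof of Theorem 1.2.* Take $\lambda=1$. For $\gamma<1/2$ we have $W(\infty)<\infty$, so $\rho(\infty)>0$ by (3.5). Summing (4.1) over $T=t,2t,4t,\dots$ gives
$$\frac1{\rho(\infty)}-\frac1{\rho(t)}\sim\frac\kappa{g(\infty)}\int_t^\infty u^2\sim\frac{\kappa c_*^2\,t^{2\gamma-1}}{(1-2\gamma)g(\infty)},$$
which is the first part.

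For $\gamma=1/2$, the second part is Corollary 4.2 with $\theta=\infty$. For $\gamma>1/2$, Lemma 5.2 and Proposition 5.3 with $\theta=\infty$ give
$$n(T)\rho(T)\to\alpha\int_1^\infty\omega^2r^{-2\gamma}\,dr=\omega^2.$$

Under (H3) we have $g(t)t^{-\alpha}\asymp t^{-\gamma/2}$ by Lemma 2.2. The upper bound is then Lemma 5.1. For the lower bound, (3.1) and Jensen's inequality give $\rho(t)=E[1/N_t]\ge1/E[N_t]$, and $E[N_t]\le Ct^{\gamma/2}$ by Lemma 3.1. ∎

*Proof of Theorem 1.3.* The first part follows from Lemma 3.1. The third part follows from the bounds on $E[N_t]$ and $E[1/N_t]$ just obtained.

For the second part, let $Y_t=N_t/n(t)$. By Lemma 3.1 these variables have bounded means for large $t$, so they are tight. Fix $\theta\in(0,\infty)$ and take $\lambda_t=1-e^{-\theta/n(t)}$. By (3.1),
$$n(t)\rho^{\lambda_t}(t)=E\left[\frac{1-e^{-\theta Y_t}}{Y_t}\right]=\int_0^\theta E[e^{-xY_t}]\,dx.$$

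If $\gamma=1/2$, the left-hand side tends to $\theta/(1+\theta)$ by Corollary 4.2. Every subsequential limit $Y$ therefore has Laplace transform $(1+x)^{-2}$. So it has density $ye^{-y}$, and $E[Y]=2$ and $E[1/Y]=1=\omega^2$.

If $\gamma>1/2$, Lemma 5.2 and Proposition 5.3 show that the left-hand side tends to
$$\theta-\alpha\int_0^1f_\theta^2=\alpha\int_1^\infty f_\theta^2.$$
Every subsequential limit $Y$ therefore satisfies (1.2), which determines its law. Letting $\theta\uparrow\infty$ gives $E[1/Y]=\omega^2$, and in particular $Y>0$ almost surely. Finally, (1.3) gives $\theta t^{\gamma-1}-C\theta^2t^{3\gamma-2}\le f_\theta(t)\le\theta t^{\gamma-1}$. Hence, as $\theta\downarrow0$,
$$\int_0^\theta\big(1-E[e^{-xY}]\big)\,dx=\alpha\int_0^1f_\theta^2\sim\theta^2,$$
which gives $E[Y]=2$. ∎
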